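# Butterfly links and Conway's fraction: a short proof of the Di Prisa–Framba theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Prisa and Framba proved that a directed strongly invertible knot has infinite equivariant concordance order if its butterfly link has nonzero Conway polynomial. We give an elementary proof. The knot and its butterfly link are the two closures of one tangle, and equivariant connected sum stacks these tangles. The quotient of the two Conway polynomials is therefore additive, by the skein relation. It vanishes on equivariantly slice knots, and the theorem follows.

## 1. Introduction

Let $\widetilde{\mathcal C}$ be Sakuma's equivariant concordance group of directed strongly invertible knots [Sa]. For such a knot $K$, let $L(K)$ be the butterfly link of Boyle and Issa [BI], with the orientation inherited from $K$. This oriented link is written $\widehat{L_b}(K)$ in [DF1]. Let $\nabla$ denote the Conway polynomial.

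**Theorem** (Di Prisa–Framba [DF1, Theorem 5.8]). *Let $K$ be a directed strongly invertible knot with $\nabla_{L(K)}\neq0$. Then $K$ is not equivariantly slice and has infinite order in $\widetilde{\mathcal C}$.*

### The known proof

The only earlier proof I know is the original one. Later work, such as [DS], quotes its propositions. It introduces a second link, the *moth link*, and has three steps.

1. An equivariant concordance of knots is converted into a concordance of butterfly links, and then into a concordance of moth links. The Kojima–Yamasaki $\eta$-function of the moth link is then an invariant, by the concordance invariance theorem of [KY].
2. The moth link of a sum is identified with a band sum of moth links. The invariant is then additive by a theorem of Cochran [Coc, Theorem 7.1].
3. Cochran's theorem and Kaiser's result on strong fusions [Kai, Proposition 1] identify the invariant with $\nabla_{L(K)}/(z\nabla_K)$, after a change of variable.

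### What is new

The contribution of this note is a simpler proof. Its key observation is that

$$m(K)=\frac{\nabla_{L(K)}(z)}{\nabla_K(z)}\in\mathbb Q(z)$$

is Conway's *fraction* of a tangle, and that equivariant connected sum adds these tangles. This removes the moth link, the $\eta$-function, and the theorems of Kojima–Yamasaki, Cochran and Kaiser. No separate proof of concordance invariance is needed, because it follows from additivity and vanishing on equivariantly slice knots.

The proof uses three known facts, each of which is proved below:

- Conway's rule for adding tangle fractions [Con, Gi] (Lemma 1).
- Boyle and Issa's observation that an equivariantly slice knot has a slice butterfly link [BI] (Lemma 3). This disk surgery is the only step shared with [DF1].
- The classical vanishing of the Alexander polynomial of a slice link [Kaw, Na] (Lemma 4). We use a standard rank argument in the spirit of [Mi].

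Related constructions appear in [Le], where Levine compares the Conway polynomials of a link and of a knot obtained by banding its components, and in [DF2], where a string link is built from the quotient of a strongly invertible knot.

## 2. Definitions and textbook facts

As in [DF1], we work in the smooth category.

A *directed strongly invertible knot* is a triple $(K,\rho,h)$. Here $\rho$ is a half-turn of $S^3$ about an unknotted axis, preserving the knot $K$ and reversing its orientation. The axis meets $K$ in two points, and $h$ is one of the two arcs of the axis between them, with an orientation.

To form the *equivariant connected sum*, which we write $KJ$, remove standard invariant balls about the final point of $h_K$ and the initial point of $h_J$. Then glue equivariantly, joining $K$ to $J$ and $h_K$ to $h_J$. This is the group operation of $\widetilde{\mathcal C}$.

The knot $K$ is *equivariantly slice* if it bounds a properly embedded disk in $B^4$ that is invariant under some involution extending $\rho$. The extension need not be linear. A knot that is trivial in $\widetilde{\mathcal C}$ is equivariantly slice: cap off its concordance to the unknot with the standard ball and disk.

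Consider thin invariant bands $h\times[-1,1]$ with core $h$ that meet $K$ in $\partial h\times[-1,1]$. They differ by half-twists about $h$. For every second choice, surgery on $K$ along the band gives a two-component link, and a full twist changes its linking number by one. The *butterfly band* is the one that gives two components with linking number zero. The resulting link, oriented by $K$, is $L(K)$. The two orientations of $K$ give oriented links exchanged by $\rho$, so $\nabla_{L(K)}$ is well defined.

Beyond basic algebraic and differential topology, we use only the following facts. See [Li, Chapters 6 and 8] for (A) and (B), and [Br, Chapter III] for (C).

**(A)** The Conway polynomial satisfies $\nabla_{L_+}-\nabla_{L_-}=z\nabla_{L_0}$. It is $1$ on the unknot and $0$ on split links. Every knot has $\nabla_K(0)=1$, so $m(K)$ is defined.

**(B)** Let $X$ be the exterior of an oriented link $L$, and let $\widetilde X$ be the infinite cyclic cover in which each oriented meridian acts as $t$. Then $H_1(\widetilde X)$ has a square presentation matrix over $\mathbb Z[t^{\pm1}]$ whose determinant is $\nabla_L(t^{1/2}-t^{-1/2})$, up to a factor $\pm t^{j/2}$. Hence $\nabla_L=0$ if and only if
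$$H_1(X;\mathbb Q(t)):=H_1(\widetilde X)\otimes_{\mathbb Z[t^{\pm1}]}\mathbb Q(t)\neq0.$$

**(C)** (Smith.) The fixed set of a smooth involution of a ball is a properly embedded submanifold with the mod $2$ homology of a point.

## 3. Additivity

A *tangle* will mean an oriented tangle diagram in a square, with its four endpoints at the corners. It is directed upward at the two left corners and downward at the two right corners. Closed components are allowed. Write $ST$ for $S$ stacked on top of $T$.

A tangle $T$ has two oriented closures.

- The *plat closure* joins the top corners by a cap and the bottom corners by a cup. Call its Conway polynomial $k(T)$.
- The *side closure* joins the two left corners and joins the two right corners. Call its Conway polynomial $\ell(T)$.

**Lemma 1.** *For all tangles $S$ and $T$,*
$$k(ST)=k(S)\,k(T),\qquad \ell(ST)=\ell(S)\,k(T)+k(S)\,\ell(T).$$

*Proof.* Fix $S$ and induct on the number of crossings of $T$. As functions of $T$, both sides of each identity satisfy the skein relation. By induction, changing a crossing of $T$ therefore does not affect whether the identities hold. So we may assume that $T$ is descending, with its components unknotted and lying in separate layers.

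If $T$ has a closed component, then the closures of $T$ and of $ST$ are split, and both sides vanish.

Otherwise $T$ consists of two arcs, and the orientations force each to join adjacent corners. So $T$ is isotopic to one of the two crossingless tangles.

- If the arcs are vertical, then $k(T)=1$, $\ell(T)=0$ and $ST=S$.
- If they are horizontal, then $k(T)=0$, $\ell(T)=1$, $k(ST)=0$ and $\ell(ST)=k(S)$.

Both identities hold in each case. ∎

**Lemma 2.** *For directed strongly invertible knots $K$ and $J$, we have $m(KJ)=m(K)+m(J)$.*

*Proof.* By an equivariant ambient isotopy, untwist and shrink the butterfly band of $K$ to a small flat rectangle. Put its centre at $\infty\in\mathbb R^3\cup\{\infty\}$, with the axis vertical and pointing upward, and with the band in the plane of the page. The complement of a small invariant ball around the band is then a box containing a tangle $T_K$.

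In this position $K$ is the plat closure of $T_K$. The arc $h$ runs from the cap through $\infty$ to the cup. Surgery along the flat band turns the plat closure into the side closure, which is therefore $L(K)$.

```
      h                                   h
      :                                   :
    .-*-.         .--.   .--.           .-*-.
    |   |         |  |   |  |          [ T_K ]
   [ T_K ]        | [ T_K ] |           |   |
    |   |         |  |   |  |          [ T_J ]
    '-*-'         '--'   '--'           '-*-'
      :                                   :
      h                                   h

      K              L(K)                KJ
```

Since $K$ has one component and $L(K)$ has two, $T_K$ consists of one strand joining the left corners and one joining the right corners. Orient $K$ so that the first runs upward; the second then runs downward. The signed number of crossings between the strands is zero, since $L(K)$ has linking number zero. Draw $J$ in the same way.

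The half-spaces below $T_K$ and above $T_J$, each with $\infty$ added, are standard invariant balls about the final point of $h_K$ and the initial point of $h_J$. Removing them and gluing shows that $KJ$ is the plat closure of $T_KT_J$, with its half-axis again passing through $\infty$.

Surgery on $KJ$ along the flat band gives the side closure of $T_KT_J$. This link has two components and linking number $0+0=0$, so it is $L(KJ)$. By Lemma 1,
$$m(KJ)=\frac{\ell(T_KT_J)}{k(T_KT_J)}=\frac{\ell(T_K)}{k(T_K)}+\frac{\ell(T_J)}{k(T_J)}=m(K)+m(J).\qquad∎$$

## 4. Vanishing

**Lemma 3.** *If $K$ is equivariantly slice, then $L(K)$ bounds two disjoint disks in $B^4$.*

*Proof.* Let $D$ be an invariant slice disk, and write $\rho$ also for the involution of $B^4$. By (C), the fixed set in $B^4$ is a disk bounded by the axis, and the fixed set in $D$ is an arc $\alpha$ joining the endpoints of $h$. Let $E$ be the half of the fixed disk bounded by $\alpha\cup h$. Then $E\cap D=\alpha$ and $E\cap S^3=h$.

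The normal bundle $\nu$ of $E$ is the $(-1)$-eigenbundle of $d\rho$. It is tangent to $S^3$ along $h$, and it meets $TD$ in a line bundle along $\alpha$. Choose a nowhere zero section of this line bundle. Since $E$ deformation retracts onto $\alpha$, the section extends to a nowhere zero section $v$ of $\nu$.

Thicken $E$ in the direction $v$. Explicitly, extend $v$ to a vector field on $B^4$ tangent to $D$ and to $S^3$, replace it by $(v-\rho_*v)/2$, and flow for a short time in both directions. This gives an embedded $E\times[-1,1]$ that meets $D$ in $\alpha\times[-1,1]$ and meets $S^3$ in an invariant band $h\times[-1,1]$.

The arc $\alpha$ cuts $D$ into two disks. Hence, after rounding corners,
$$\bigl(D\setminus(\alpha\times(-1,1))\bigr)\ \cup\ \bigl(E\times\{-1,1\}\bigr)$$
is a pair of disjoint disks. Their boundary is the result of surgery on $K$ along $h\times[-1,1]$. It has linking number zero because the disks are disjoint, so it is $L(K)$. ∎

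**Lemma 4.** *If an oriented two-component link $L$ bounds two disjoint disks in $B^4$, then $\nabla_L=0$.*

*Proof.* Let $W$ be the exterior of the disks and let $X=W\cap S^3$ be the exterior of $L$. Let $G\subset X$ be a wedge of two oriented meridians, one for each component.

The ball $B^4$ is obtained from $W$ by attaching two $2$-handles along meridians. So $H_1(W)$ is free on the two meridians and the higher homology of $W$ vanishes. In other words, $H_*(W,G)=0$. Sending both meridians to $t$ defines an infinite cyclic cover $\widetilde W$ that extends $\widetilde X$.

The cellular chain complex $C_*(\widetilde W,\widetilde G)$ is finitely generated and free over $\mathbb Z[t^{\pm1}]$. Setting $t=1$ gives the exact complex $C_*(W,G)$. The rank over $\mathbb Q(t)$ of each boundary matrix is at least its rank at $t=1$, so
$$\dim H_i(W,G;\mathbb Q(t))\le\dim H_i(W,G;\mathbb Q)=0\quad\text{for all } i.$$
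The composite
$$H_1(G;\mathbb Q(t))\longrightarrow H_1(X;\mathbb Q(t))\longrightarrow H_1(W;\mathbb Q(t))$$
is therefore an isomorphism. The first group is nonzero, because $G$ is a graph with two edges and one vertex. So the middle group is nonzero, and $\nabla_L=0$ by (B). ∎

## 5. Proof of the theorem

Suppose that the $n$-fold equivariant connected sum $K^n$ is equivariantly slice for some $n\ge1$. Lemmas 3 and 4 give $m(K^n)=0$, while Lemma 2 gives $m(K^n)=n\,m(K)$. Hence $m(K)=0$, that is, $\nabla_{L(K)}=0$.

So if $\nabla_{L(K)}\ne0$, then no $K^n$ with $n\geq 1$ is equivariantly slice. Thus $K$ is not equivariantly slice and has infinite order in $\widetilde{\mathcal C}$. ∎

The same lemmas recover the homomorphism of [DF1], in its Conway polynomial form.

**Corollary.** *The function $m$ induces a homomorphism $\widetilde{\mathcal C}\to(\mathbb Q(z),+)$.*

*Proof.* Suppose that $K$ and $J$ are equivariantly concordant, and let $M$ represent the inverse of their class. Both $KM$ and $JM$ are equivariantly slice, so Lemmas 2–4 give $m(K)=-m(M)=m(J)$. Thus $m$ is well defined on $\widetilde{\mathcal C}$, and it is additive by Lemma 2. ∎
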